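\documentclass{amsart}
\usepackage{amssymb,latexsym}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\cO{{\mathcal O}}
\def\cS{{\mathcal S}}
\def\gp{{\mathfrak p}}

\begin{document}

\title[The composition conjecture for generic leading coefficients]
{\bf The composition conjecture for Abel equations with generic leading
coefficients.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 34C99; Secondary 12H10, 30D05}

\keywords{Center problem; polynomial Abel equation; compositions;
reduction modulo primes; difference Galois theory}

\begin{abstract}
We solve the center problem for the Abel equation $y'=P'y^2+Q'y^3$ with
$\deg P=n$, $\deg Q=2n$, for every $n$, except at finitely many values of the
ratio of the leading coefficients of $Q$ and $P^2$. Away from these values,
which depend only on $n$, every center is a composition center.
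\end{abstract}

\maketitle

This note is about the center problem for the Abel equation
\begin{equation}\label{abel}
y'=P'(x)y^2+Q'(x)y^3,\qquad P,Q\in\C[x]:
\end{equation}
{\it given $a\neq b$ in $\C$, decide when the Poincar\'e map
$\Pi\colon y(a)\mapsto y(b)$, defined for small $y(a)$, is the identity.}

According to the composition conjecture of Briskin, Fran\c{c}oise and Yomdin
\cite{bfy}, this should happen exactly when {\it there are polynomials
$\tilde P,\tilde Q,W$ with}
$$P=\tilde P(W),\qquad Q=\tilde Q(W),\qquad W(a)=W(b).\eqno(*)$$
The change of variable $w=W(x)$ shows that $(*)$ is sufficient.

The infinitesimal version of the conjecture, concerning the moments
$\int_a^bP^i\,dQ$, was disproved by Pakovich \cite{p1}, and the moment problem
was then solved in \cite{pm}. Pakovich \cite{p2} also proved that $(*)$ holds
if $(P,\varepsilon Q)$ gives a center for all $\varepsilon$. For the center
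problem itself, the center set was studied at infinity of the parameter space
in \cite{bry}, the dimension of its non-composition components was bounded in
\cite{bpy}, and composition centers were shown to fill irreducible components in
\cite{g}. The conjecture is false as stated: Gin\'e, Grau and Santallusia
\cite{ggs} found a center without $(*)$, with $\deg P=5$ and $\deg Q=10$. The
degrees $(n,2n)$ are the balanced ones, in which both terms of \eqref{abel}
have the same weight at infinity. They are also the degrees of the
trigonometric Abel equations that come from planar systems with a homogeneous
nonlinearity \cite{ch}. For $P=P_0x^n+\cdots$ and $Q=Q_0x^{2n}+\cdots$ put
$$\kappa=Q_0/P_0^2 .$$
We show that this one number confines all counterexamples of these degrees.

\vskip 0.1cm
\noindent{\bf Theorem 1.} {\it For every $n\geq1$ there is a finite set
$\Sigma_n$ of algebraic numbers with the following property. If $\deg P=n$,
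$\deg Q=2n$ and $\kappa\notin\Sigma_n$, then for any $a\neq b$ equation
\eqref{abel} has a center if and only if $(*)$ holds.}
\vskip 0.1cm

No assumption is made on the other coefficients, on the endpoints, or on the
arithmetic of $n$. An exceptional set is needed: the example of \cite{ggs}
gives $15/128\in\Sigma_5$. We do not determine $\Sigma_n$, and we do not treat
the case $\deg Q\neq2\deg P$. Theorem 1 will be deduced from the following
statement.

\vskip 0.1cm
\noindent{\bf Theorem 2.} {\it Let $\deg Q=2\deg P>0$ and let $\kappa$ be
transcendental. If $\Pi$ is an algebraic function, then $(*)$ holds, and so
$\Pi$ is the identity.}
\vskip 0.1cm

The proof runs as follows. At infinity, \eqref{abel} becomes a nonlinear
hypergeometric equation with an exponent $\mu$ and formal invariants
$V_1,V_2,\dots$. If $\Pi$ is algebraic, the invariants satisfy congruences
modulo all large primes. The congruences survive the shift $\mu\mapsto\mu+1$.
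The Galois group of this shift is too large for that, unless $P$ and $Q$ have
a common right factor.

Assume the hypotheses of Theorem 2. By L\"uroth's theorem $\C(P,Q)=\C(W)$,
where $W$ is a polynomial and $P,Q\in\C[W]$ (see \cite{sch}). Passing to the
variable $W$ changes neither $\kappa$ nor $\Pi$, and if $W(a)=W(b)$ we are done.
So {\it we suppose that $\C(P,Q)=\C(x)$ and $a\neq b$, and seek a
contradiction.} After an affine change of $x$, we have $a=0$ and $P$ is monic
of degree $n$.

Put $\zeta=P^{-1/n}=x^{-1}+\cdots$ and expand
$Q=\sum_{k\geq0}c_k\zeta^{k-2n}$, so that $c_0=\kappa$. Since
$[\C(P,Q):\C(P)]=n$, the $n$ series obtained from $Q$ by multiplying $\zeta$ by
$n$-th roots of unity are distinct. Hence for each prime $p\mid n$ there is a
least index $k_p$ with $p\nmid k_p$ and $c_{k_p}\neq0$. Fix
$$D=n^2\max_{p\mid n}k_p\qquad(D=1\text{ if }n=1).$$

With $S=yP$ and $g(\zeta)=\sum_{k\geq1}(2-k/n)c_k\zeta^k$, equation
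\eqref{abel} reads
$$dS/S=-n\bigl(1+S+2\kappa S^2+S^2g(\zeta)\bigr)\,d\zeta/\zeta .$$
Write $1+S+2\kappa S^2=(1-\alpha S)(1-\beta S)$ and set
$$T=\frac{(\alpha-\beta)S}{1-\beta S},\qquad
\nu=\frac{\alpha}{\alpha-\beta},\qquad \mu=-\frac{\nu}{n}.$$
Then $(2\nu-1)^2=1/(1-8\kappa)$, so $\mu$ is transcendental, and the equation
becomes
\begin{equation}\label{inf}
\frac{T}{\zeta}\frac{d\zeta}{dT}
=-\frac1n\cdot\frac{1+(\nu-1)T}{1-T+T^2g(\zeta)/(1-8\kappa)} .
\end{equation}
Let $\cO=\C[T,(1-T)^{-1}]$. Modulo $\zeta^{D+1}$, equation \eqref{inf} has the
form
\begin{equation}\label{gen}
\frac{T}{\zeta}\frac{d\zeta}{dT}=f=-\frac1n+\frac{\mu T}{1-T}
+\sum_{k=1}^Df_k(T)\zeta^k,\qquad f_k\in T\cO .
\end{equation}
Put $m_k=\lceil k/n\rceil$ and $\sigma_k=m_k-k/n\in[0,1)$. We call \eqref{gen}
the {\it normal form $(\mu,V)$} if $f_k=V_kT^{m_k}/(1-T)$ with constants $V_k$.

\vskip 0.1cm
\noindent{\bf Claim 1.} {\it Let $\mu$ be transcendental. Successive
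substitutions $\zeta\to\zeta(1+\gamma_k\zeta^k)$, $k=1,\dots,D$, with uniquely
determined $\gamma_k\in T\cO$, bring \eqref{gen} to a normal form. If
$f_k\in T^{m_k}\cO$ for all $k$, then $\gamma_k\in T^{m_k}\cO$ for all $k$. The
normal form $(\mu,V^0)$ of \eqref{inf} satisfies, for each prime $p\mid n$,}
\begin{equation}\label{first}
V^0_{k_p}\neq0,\qquad V^0_k=0\quad\text{for }k<k_p,\ p\nmid k .
\end{equation}

\noindent{\it Proof.} The $k$-th substitution keeps $f_1,\dots,f_{k-1}$ and
subtracts $\nabla\gamma_k$ from $f_k$, where
$\nabla=T\partial_T-k/n+k\mu T/(1-T)$. For $m\geq1$ the functions
$e_j=T^m(1-T)^j$, $j\in\Z$, form a basis of $T^m\cO$, and
\begin{equation}\label{rec}
\nabla e_j=(m-k/n+j-k\mu)\,e_j+(k\mu-j)\,e_{j-1}.
\end{equation}
Both coefficients are nonzero. So $\nabla$ is injective on $T^m\cO$, and its
image is a complement to $\C e_{-1}$. On $T\cO/T^{m_k}\cO$ the operator $\nabla$
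is triangular, with nonzero diagonal entries $i-k/n$, $1\leq i<m_k$. Together
with $m_k+m_l\geq m_{k+l}$, this proves the first two assertions.

In \eqref{inf} we have $f_k=0$ for $k<k_p$, $p\nmid k$. Hence the substitutions
of order less than $k_p$ involve only powers of $\zeta^p$, and they change
neither these coefficients nor $f_{k_p}$. The latter is a nonzero multiple of
$$T^2(1+(\nu-1)T)(1-T)^{-2}=\nu e_{-2}-(2\nu-1)e_{-1}+(\nu-1)e_0\qquad(m=1).$$
By \eqref{rec}, with $s=k_p/n\neq1$, this is congruent modulo $\nabla(T\cO)$ to
$$\frac{(2\nu-1)(1-s)}{(s\nu-1)(s\nu-s+1)}\,e_{-1}\neq0.\quad\Box$$

The substitution $\zeta\to(1-T)\zeta$ turns the normal form $(\mu,V)$ into an
equation \eqref{gen} with exponent $\mu+1$ and $f_k=V_kT^{m_k}(1-T)^{k-1}$.
Denote its normal form by $(\mu+1,\tau(\mu,V))$. Give $V_k$ the degree $k$. Then
$\tau_k$ is a homogeneous polynomial of degree $k$ with coefficients in
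$\Q(\mu)$, and by \eqref{rec}
\begin{equation}\label{tau}
\tau_k=r_k(\mu)V_k+(\text{products of two or more }V_j),\qquad
r_k=\prod_{i=1}^k\frac{k\mu+i}{k\mu+i-\sigma_k}.
\end{equation}
Iterating from $(\mu,V^0)$, we get normal forms $(\mu+j,V^j)$, $j\geq0$.

Let $\Lambda\subset\C$ be a finitely generated ring containing $1/n$, $\mu$ and
the coefficients of the $f_k$. Let $\ell>D$ be a prime not dividing $n$, and put
$N=\lfloor(\ell+D)/n\rfloor$. We say that \eqref{gen} is {\it
$\ell$-linearizable over $\Lambda$} if some $\Psi\in(\Lambda/\ell\Lambda)[[\zeta,T]]$
with constant term $1$ satisfies
\begin{equation}\label{lin}
\Bigl(T\partial_T-\frac1n\zeta\partial_\zeta\Bigr)\Psi
+\Bigl(f+\frac1n\Bigr)\partial_\zeta(\zeta\Psi)\equiv0
\mod(\zeta^{D+1},T^{N+1}).
\end{equation}
This says that, to the stated order, the vector field
$X=T\partial_T+f\zeta\partial_\zeta$ multiplies $\zeta\Psi$ by $-1/n$. The
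property is therefore preserved by all the substitutions used above, once their
coefficients lie in $\Lambda$.

\vskip 0.1cm
\noindent{\bf Claim 2.} {\it For each $j_0$ there is a finitely generated ring
$\Lambda\subset\C$ over which the normal forms $(\mu+j,V^j)$, $0\leq j\leq j_0$,
are $\ell$-linearizable for all large primes $\ell$.}
\vskip 0.1cm

\noindent{\it Proof.} It suffices to treat \eqref{inf}. Let
$H=\sum_{j\geq0}h_j(x)y^{j+1}$ be the first integral of \eqref{abel} with
$H(0,y)=y$. Then $h_0=1$, $h_{-1}=0$ and
$$h_j'=-jP'h_{j-1}-(j-1)Q'h_{j-2},\qquad \deg h_j\leq nj .$$
The series $H(b,y)=\Pi^{-1}(y)$ is algebraic. By Eisenstein's theorem all its
coefficients $h_j(b)$ lie in one finitely generated ring $\Lambda$; for a center
this is trivial. We adjoin to $\Lambda$ the coefficients of $P$ and $Q$ and the
numbers $b^{\pm1}$, $1/n$, $\nu$, $(\alpha-\beta)^{\pm1}$. Put
$\Lambda_\ell=\Lambda\otimes\Z_{(\ell)}$.

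We show by induction that $h_j\in\Lambda_\ell[x]$ whenever $nj<2\ell$. By the
recursion $h_j'\in\Lambda_\ell[x]$. Since $h_j(0)=0$ and $\deg h_j<2\ell$, only
the coefficient of $x^\ell$ in $h_j$ can fail to lie in $\Lambda_\ell$. But
$h_j(b)\in\Lambda$ and $b$ is a unit, so this coefficient lies in
$\Lambda_\ell$ too.

Now $y=\zeta^nS$, $S=T/(\alpha-\beta+\beta T)$ and
$x\zeta\in\Lambda[[\zeta]]$. Thus $(\alpha-\beta)H=T\zeta^n\Omega$, where
$$\Omega=(1+(\nu-1)T)^{-1}\sum_{j\geq0}S^j\zeta^{nj}h_j(x)\in1+T\,\C[[\zeta,T]].$$
As $nN<2\ell$, the coefficients of $\Omega$ modulo $T^{N+1}$ lie in
$\Lambda_\ell$. Since $XH=0$, the reduction of $\Psi=\Omega^{1/n}$ satisfies
\eqref{lin}. $\Box$
\vskip 0.1cm

Let $\varphi$ be the automorphism of $\Q(\mu)[V_1,\dots,V_D]$ given by
$\varphi(\mu)=\mu+1$ and $\varphi(V_k)=\tau_k$. Let $I_k$ be the space of
homogeneous polynomials $F$ of degree $k$ such that $F(\mu+j,V^j)=0$ for all
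$j\geq0$. Then $I=\bigoplus I_k$ is an ideal. We have $\varphi(I_k)\subset I_k$,
and equality holds by dimension.

\vskip 0.1cm
\noindent{\bf Claim 3.} {\it We have $n>1$. If $1\leq k\leq D$ and
$\gcd(k,n)=1$, then the monomial $V_k$ occurs in some element of $I_k$.}
\vskip 0.1cm

\noindent{\it Proof.} For any $\Lambda$ as in Claim 2, generic freeness
\cite[Theorem 24.1]{m} gives a nonzero $\delta\in\Z[\mu]$ such that
$\Lambda[1/\delta]$ is a free $\Z[\mu,1/\delta]$-module. In particular
$\F_\ell[\mu]$ embeds in $\Lambda/\ell\Lambda$ for large $\ell$.

Write $\Psi=\sum\Psi_k(T)\zeta^k=\sum\Psi_{k,i}\zeta^kT^i$. By \eqref{lin},
$$i\Psi_{0,i}=(i-1-\mu)\Psi_{0,i-1},\qquad 1\leq i\leq N.$$
If $n=1$, we may take $i=\ell$ and get $\mu^\ell-\mu=0$ in
$\Lambda/\ell\Lambda$, which is false. So $n>1$.

Call a pair $(k,i)\neq(0,0)$ resonant if $ni\equiv k\pmod\ell$. For such a pair,
multiplying a solution of \eqref{lin} by $1+c(\zeta\Psi)^kT^i$ gives another
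solution. Doing this in order of increasing $k+i$, we may assume that
$\Psi_{k,i}=0$ for all resonant pairs with $k\leq D$, $i\leq N$. Equation
\eqref{lin} says that
$$(i-k/n)\Psi_{k,i}+E_{k,i}=0,$$
where $E_{k,i}$ is the coefficient of $\zeta^kT^i$ in
$(f+1/n)\partial_\zeta(\zeta\Psi)$. It involves only the $\Psi_{k',i'}$ with
$i'<i$. Thus, for a normal form, $\Psi_{k,i}$ and $E_{k,i}$ are given
recursively by universal polynomials in $\F_\ell[\mu][V]$, homogeneous of degree
$k$ in $V$. If the normal form is $\ell$-linearizable, then $E_{k,i}$ vanishes on
it for every resonant pair.

Now let $\gcd(k,n)=1$. By Dirichlet's theorem there are infinitely many primes
$\ell\equiv-k\pmod n$. Take a large one and put $i=(\ell+k)/n$. Then $i\leq N$,
$i<\ell$, the pair $(k,i)$ is resonant, and no pair $(k,i')$ with $i'<i$ is. To
find the coefficient of $V_k$ in $E_{k,i}$, set the other $V_j$ equal to zero.
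Modulo $T^{i+1}$ we have $\Psi_0=(1-T)^\mu$. Writing
$\Psi_k=(1-T)^{(k+1)\mu}\psi$, we obtain
$$(T\partial_T-k/n)\psi+V_kT^{m_k}(1-T)^{-k\mu-1}\equiv E_{k,i}T^i .$$
So the coefficient in question is
$$\frac{(k\mu+1)(k\mu+2)\cdots(k\mu+i-m_k)}{(i-m_k)!},$$
a nonzero element of $\F_\ell[\mu]$.

By finite dimensionality, $I_k$ is defined by the conditions
$F(\mu+j,V^j)=0$ with $j\leq j_0$, for some $j_0$. Take $\Lambda$ from Claim 2
and expand the monomials in $V^j$ in a basis of $\Lambda[1/\delta]$. After
replacing $\mu$ by $\mu-j$ in the $j$-th condition, we get a finite linear
system over $\Q(\mu)$ for the coefficients of $F$. For large $\ell$ the
coefficients of $E_{k,i}$ solve the reduction of this system modulo $\ell$.
Hence adding the equation ``the coefficient of $V_k$ is zero'' raises the rank
of the system over $\F_\ell(\mu)$ for infinitely many $\ell$. It therefore
raises the rank over $\Q(\mu)$. $\Box$
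\vskip 0.1cm

From now on let $K=\overline\Q(\mu)$ and
$A=K[V_1,\dots,V_D]=\bigoplus A_k$, and extend $\varphi$ and $I$ to $A$. Each
$A_k$ is a difference module over $K$, that is, a finite-dimensional space with
a bijective semilinear map $\varphi$. The next two claims show that these
modules are far from trivial.

\vskip 0.1cm
\noindent{\bf Claim 4.} {\it If $n\mid k$, then $r_k=1$. If
$\prod_{n\nmid k}r_k^{d_k}=\varphi(F)/F$ with $F\in K^*$ and $d_k\in\Z$, then all
$d_k$ are zero.}
\vskip 0.1cm

\noindent{\it Proof.} The first assertion holds since $\sigma_k=0$. For the
second, project divisors to $\C/\Z$. The divisor of $\varphi(F)/F$ projects to
zero. That of $r_k$ projects to the subgroup $\frac1k\Z/\Z$ minus its translate
by $-1/n$. Suppose $l$ is the least index with $d_l\neq0$, and sum the function
$e^{2\pi il\mu}$ over these divisors. Only indices dividing $l$ contribute, so
$d_l\,l\,(1-e^{-2\pi il/n})=0$. This is false, as $n\nmid l$. $\Box$
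\vskip 0.1cm

Let $u<v$ and $k=u+v\leq D$. By \eqref{tau}, the monomials of degree $k$ other
than $V_k$ and $V_uV_v$ span a difference submodule of $A_k$. Let $M_{u,v}$ be
the quotient. It has the basis $V_k$, $V_uV_v$, and for some $\rho\in\Q(\mu)$
$$\varphi(V_k)=r_kV_k+\rho V_uV_v,\qquad\varphi(V_uV_v)=r_ur_vV_uV_v .$$

\noindent{\bf Claim 5.} {\it If none of $u$, $v$, $k$ is divisible by $n$, then
the line $KV_uV_v$ has no $\varphi$-stable complement in $M_{u,v}$.}
\vskip 0.1cm

\noindent{\it Proof.} Suppose that $V_k+(v-u)c\,V_uV_v$, with $c\in K$, spans
such a complement. Then
\begin{equation}\label{split}
\rho(\mu)/(v-u)+r_u(\mu)r_v(\mu)\,c(\mu+1)=r_k(\mu)\,c(\mu).
\end{equation}
All our formulas are rational in $\mu$, so we may regard $\mu$ as a real variable
close to $-\infty$. Set $V_j=0$ for $j\neq u,v,k$, and discard all products of
the $V_j$ except $V_uV_v$. In the variable $\xi=\zeta T^{1/n}(1-T)^\mu$ the
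normal form is
$$d\xi=\sum_{j=u,v,k}V_j\xi^{j+1}\omega_j,\qquad
\omega_j=T^{\sigma_j-1}(1-T)^{-j\mu-1}dT,\qquad0<\sigma_j<1 .$$
Put $b_j=\int_0^1\omega_j$ and
$J=\iint_{0<T_1<T_2<1}\omega_u(T_1)\omega_v(T_2)$. The map
$\xi(0)\mapsto\xi(1)$ is
$$\xi+V_ub_u\xi^{u+1}+V_vb_v\xi^{v+1}
+\Bigl(V_kb_k+V_uV_v\bigl((v-u)J+(u+1)b_ub_v\bigr)\Bigr)\xi^{k+1}.$$
This map is the same for $(\mu,V)$ and for $(\mu+1,\tau(\mu,V))$. Indeed, the
substitution $\zeta\to(1-T)\zeta$, together with the change of $\mu$ to $\mu+1$,
leaves $\xi$ unchanged. The subsequent substitutions involve $\xi$ through the
functions $\gamma_jT^{-j/n}(1-T)^{-j(\mu+1)}$. These vanish at $T=0$ by Claim 1,
and at $T=1$ because $\mu$ is close to $-\infty$. Therefore
$$b_j(\mu)=r_jb_j(\mu+1),\qquad
J(\mu)=r_ur_vJ(\mu+1)+\rho\,b_k(\mu+1)/(v-u).$$
Together with \eqref{split}, this shows that $\varpi=(J-cb_k)/(b_ub_v)$ has
period $1$ in $\mu$.

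Let $\lambda=-\mu\to+\infty$. Then $b_j$ and $J$ are asymptotic to positive
multiples of $\lambda^{-\sigma_j}$ and $\lambda^{-\sigma_u-\sigma_v}$, and
$\sigma_u+\sigma_v-\sigma_k\in\{0,1\}$. As $\varpi$ is bounded and $c$ is
rational, $c$ is bounded at infinity and $\varpi$ has a limit. So $\varpi$ is
constant.

The substitution $T=1-e^{-s/j}$ shows that $b_j$ is the Laplace transform
$\int_0^\infty e^{-\lambda s}U_j(s)\,ds$ of
$U_j(s)=j^{-1}(1-e^{-s/j})^{\sigma_j-1}$. In the same way $J$ and $b_ub_v-J$ are
the Laplace transforms of
$$F_-(s)=s\int_0^{u/k}U_u(ts)U_v((1-t)s)\,dt,\qquad
F_+(s)=s\int_{u/k}^1U_u(ts)U_v((1-t)s)\,dt .$$
The function $c$ is a constant $c_\infty$ plus the Laplace transform of an
exponential polynomial $e(s)$. Hence $J-\varpi b_ub_v=cb_k$ gives
\begin{equation}\label{borel}
(1-\varpi)F_--\varpi F_+=c_\infty U_k+e*U_k .
\end{equation}

The function $s^{1-\sigma_j}U_j(s)$ is holomorphic and nonzero in
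$|s|<2\pi j$. So, apart from branching at $0$, the functions $F_+$, $F_-$ and the
right side of \eqref{borel} are holomorphic in the discs of radii $2\pi u$,
$2\pi v$ and $2\pi k$ respectively. Put $s=2\pi iv(1-\epsilon)$ and let
$\epsilon\downarrow0$. The integrand of $F_-$ becomes singular only at $t=0$.
There it equals $t^{\sigma_u-1}(\epsilon+t-\epsilon t)^{\sigma_v-1}$ times a
nonvanishing holomorphic function of $(t,\epsilon)$. Hence $F_-'(s)$ is
asymptotic to a nonzero multiple of $\epsilon^{\sigma_u+\sigma_v-2}$, which is
unbounded. Likewise, because of the endpoint $t=1$, the derivative $F_+'$ is
unbounded as $s\to2\pi iu$ along the imaginary axis. Since $u<v<k$, equation
\eqref{borel} near $2\pi iu$ forces $\varpi=0$. Near $2\pi iv$ it then gives a
contradiction. $\Box$
\vskip 0.1cm

We can now finish the proof of Theorem 2. We use the following facts from
difference Galois theory \cite[Chapter 1, especially \S1.4]{ps}. The modules
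$A_1,\dots,A_D$ have a Picard--Vessiot ring $R$ over $K$ and a Galois group $G$,
which is a linear algebraic group over $\overline\Q$. The functor
$M\mapsto M^\sharp=(M\otimes_KR)^\varphi$ is a tensor equivalence between the
category generated by these modules and the category of representations of $G$.
Moreover $M^\sharp\otimes_{\overline\Q}R=M\otimes_KR$.

Thus $B=\bigoplus A_k^\sharp$ is a graded $\overline\Q$-algebra on which $G$
acts, and $I^\sharp$ is a $G$-stable homogeneous ideal of $B$. For $k\leq D$ the
quotient of $B_k$ by products of elements of lower degree is a line. The group
$G$ acts on it by the character $\chi_k$ corresponding to $r_k$. By \eqref{tau}
the action of $G$ is triangular, so its identity component $G^0$ is solvable.
Fix a maximal torus of $G^0$, and lift generators of these lines to eigenvectors
$z_k\in B_k$ of the torus. They generate $B$, and counting dimensions gives
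$B=\overline\Q[z_1,\dots,z_D]$.

A character of $G$ that is trivial on the torus has finite order. So by Claim 4
the weights $\chi_k$ with $n\nmid k$ are independent on the torus, and the
others are trivial. It follows that for $n\nmid k$ the subspace of $B_k$ of
weight $\chi_k$ is spanned by $z_k$. Similarly, for $n\nmid u$ and $n\nmid v$,
the subspace of $B_{u+v}$ of weight $\chi_u\chi_v$ is spanned by $z_uz_v$. In
particular Claim 3 gives
\begin{equation}\label{prim}
z_k\in I^\sharp\qquad\text{for }k\leq D,\ \gcd(k,n)=1 .
\end{equation}

Choose a field $L$ with $K$-homomorphisms $R\to L$ and $\C\to L$. Evaluation at
$V^0$ defines a homomorphism $B\subset A\otimes_KR\to L$, which kills
$I^\sharp$. It kills no $z_{k_p}$. Indeed, $z_{k_p}$ is $V_{k_p}$ times a unit of
$R$, plus a combination of products of degree $k_p$, and these products vanish
at $V^0$ by \eqref{first}. Hence some minimal prime $\gp$ over $I^\sharp$
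contains no $z_{k_p}$. The ideal $\gp$ is homogeneous and $G^0$-stable. Put
$$\cS=\{k\leq D:\ n\nmid k,\ z_k\notin\gp\}.$$
This set contains every $k_p$. By \eqref{prim} it contains no number prime to
$n$.

{\it If $u,v\in\cS$ are distinct, $u+v\leq D$ and $n\nmid u+v$, then
$u+v\in\cS$.} To see this, note that by Claim 5 the representation
$M_{u,v}^\sharp$ is a nonsplit extension of $\chi_{u+v}$ by $\chi_u\chi_v$. It
stays nonsplit over $G^0$, which has finite index in $G$. If $z_{u+v}\in\gp$,
then the image of $\gp\cap B_{u+v}$ in $M_{u,v}^\sharp$ contains a vector of
weight $\chi_{u+v}$, and so is the whole space. Then $\gp\cap B_{u+v}$ contains
a vector of weight $\chi_u\chi_v$, that is, $z_uz_v\in\gp$. This is impossible
because $\gp$ is prime.

Let $k_*=\max k_p$, and take $u\in\cS$ with $u+nk_*\leq D$. Choose a prime
$p$ dividing $\gcd(u,n)$ and put $v=k_p$. We claim that some $u'\in\cS$ with
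$u'\leq u+nk_*$ shares fewer prime factors with $n$ than $u$ does. If
$\gcd(v,n)$ divides $u$, take $u'=v$. Otherwise no number $u+jv$ is divisible by
$n$, and none with $j\geq0$ equals $v$. So $u+jv\in\cS$ for $0\leq j\leq n$. Take
$u'=u+jv$, where $j$ is the product of the primes that divide $n$ but not $u$.
Then $u'$ is divisible neither by these primes nor by $p$, as required. Starting
from any $k_p$, after fewer than $n$ such steps we reach an element of $\cS$
prime to $n$. The choice $D=n^2k_*$ permits all these steps. This contradiction
proves Theorem 2.

It remains to deduce Theorem 1. Consider the quadruples $(P,Q,a,b)$ with
$\deg P=n$, $\deg Q=2n$ and $a\neq b$. The Taylor coefficients of $\Pi$ are
polynomials over $\Q$ in these data, so the centers form a closed subset defined
over $\Q$. The quadruples satisfying $(*)$ form a constructible subset defined
over $\Q$, since $\deg W$ divides $n$. Let $\Sigma_n$ be the set of values of
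$\kappa$ on the difference of these two sets. By Chevalley's theorem $\Sigma_n$
is finite or cofinite in $\C$. By Theorem 2 it contains no transcendental number.
Hence it is a finite set of algebraic numbers. $\Box$

\vskip 0.1cm
\noindent{\bf Acknowledgments.} Several ideas are borrowed. Isolating a large
prime in the denominator of an integral is a known device in moment problems
(see \cite{fpyz}); Claim 2 applies it to the nonlinear equation, and
\eqref{lin} is a vanishing condition of $\ell$-curvature type. Claim 1 is the
usual reduction modulo exact forms, as in Fran\c{c}oise's algorithm (see
\cite{g}). The map $\tau$ is a nonlinear version of the classical contiguity
relations for hypergeometric integrals. The field-theoretic form of the
composition condition is the one used in \cite{p1}.

\end{document}
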